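\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RP}{\mathbb{RP}^2}
\newcommand{\mc}{\mathcal}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{\textsc{Counting families of Willmore projective planes}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that two Willmore immersions of the real projective plane in $S^3$ can be joined by a path of Willmore immersions if and only if they have the same energy and are regularly homotopic. Thus every non-empty energy level has exactly two components, which are mirror images. Such a surface is the inversion of a minimal surface with planar ends, and the possible positions of its $n$ ends form a real hypersurface in the configuration space of $\RP$. By comparing this configuration space with a real locus in the trigonometric Calogero--Moser space, we find the chambers cut out by the hypersurface. They correspond to the triangular numbers that are at most $n$ and have the parity of $n$. All the chambers meet at one point, and this forces the hypersurface to be connected.
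\end{abstract}

\maketitle

\section{Introduction}

This article classifies Willmore projective planes in the three-sphere up to deformation. The \textit{Willmore energy} of an immersion $f$ of a closed surface in $S^3$ is
$$
\mc{W}(f) = \int (1 + H^2)\, dA ,
$$
and $f$ is a \textit{Willmore immersion} if it is a critical point of $\mc{W}$. Bryant \cite{Br1} proved that every Willmore sphere is M\"obius equivalent to a compactified minimal surface in $\R^3$ with embedded planar ends. It follows that a Willmore immersion $\RP \to S^3$ has energy $4\pi n$, where $n$ is the number of ends. Let $\mathsf{Will}_n$ be the space of all Willmore immersions $\RP \to S^3$ of energy $4 \pi n$, with the $C^\infty$ topology.

Kusner \cite{Ku} constructed points of $\mathsf{Will}_n$ for every odd $n \ge 3$. The lowest level $n = 3$ consists of the minimizers of $\mc{W}$. It was described completely by Bryant \cite{Br2}, and again by Kusner and Schmitt \cite{KS}: up to M\"obius transformations it is a connected two-parameter family of Boy surfaces. Hirsch, Kusner and M\"ader-Baumdicker \cite{HKM} showed that every point of $\mathsf{Will}_n$ has Morse index $n-3$, so the index does not separate the components of an energy level. We know of no determination of the components of a non-empty level with $n > 3$. The difficulty is that $\mathsf{Will}_n$ is governed by the real points of an algebraic variety, and the real points of an irreducible variety can have many components. We settle the problem for all $n$.

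\begin{thm}\label{thm:main}
For $n = 3$ and for every $n \ge 5$, the space $\mathsf{Will}_n$ has exactly two path components, and a reflection of $S^3$ exchanges them. For the remaining $n$ it is empty. Consequently, two Willmore immersions $\RP \to S^3$ can be joined by a path of Willmore immersions if and only if they have the same energy and are regularly homotopic.
\end{thm}

The point of the theorem is the number of components; the range of $n$ is a by-product of the proof.

\subsection{Ends vs.\ spectra}

Let $C_n$ be the space of $n$-element subsets of $\RP$. To each $A \in C_n$ the spinor representation attaches a quaternionic Hermitian form $h_A$ in $n$ variables; see section \ref{sec:spinor}. Write $d(A)$ for its quaternionic corank and $\sigma(A)$ for its signature, that is, the number of positive minus the number of negative eigenvalues. Minimal projective planes with ends at $A$ come from vectors in the radical of $h_A$. We are therefore led to study
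$$
Z_n = \{ A \in C_n \ | \ d(A) > 0 \}.
$$
Its local structure is as simple as it could be. Let $\mc{H}_d$ be the space of quaternionic Hermitian $d \times d$ matrices, which has real dimension $d(2d-1)$.

\begin{thm}\label{thm:local}
Let $A_0 \in C_n$ and $d = d(A_0)$. In a suitable smooth frame near $A_0$, the form $h_A$ is the orthogonal sum of a non-degenerate form and a form $M(A) \in \mc{H}_d$, where $M$ is a submersion and $M(A_0) = 0$.
\end{thm}

The connected components of $C_n \smallsetminus Z_n$ will be called \textit{chambers}. Put
$$
T_k = \frac{k(k+1)}{2}, \qquad \sigma_k = 1 - 2 + 3 - \cdots + (-1)^{k+1} k \qquad (k \ge 0),
$$
so that $\sigma_k$ runs through $0, 1, -1, 2, -2, \dots$. The central step in the proof of Theorem \ref{thm:main} is the following count.

\begin{thm}\label{thm:chambers}
The chambers of $C_n$ are in bijection with the integers $k \ge 0$ such that $T_k \le n$ and $T_k \equiv n \bmod 2$. On the chamber labeled by $k$, the signature equals $\sigma_k$.
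\end{thm}

To prove it, we read $h_A$ as the Lax matrix of $2n$ particles at rest in the trigonometric Calogero--Moser system. We then diagonalize the Lax matrix instead of the positions. In the new coordinates, invariance under the antipodal map becomes a parity condition: every real eigenvalue $y$ has an even number of eigenvalues in $(y-1,y+1)$. This leaves a combinatorial problem about the regions of the arrangement of hyperplanes $y_i \pm y_j = \pm 1$.

The matrix description of Calogero--Moser systems goes back to Kazhdan, Kostant and Sternberg \cite{KKS}. The exchange of positions and spectrum is Ruijsenaars' duality \cite{Ru}, and the gluing of matrices with disjoint spectra used in Lemma \ref{lem:collide} is as in Wilson \cite{Wi}. The locus of particles at rest appears in work of Krichever and Zabrodin \cite{KZ}, and planar ends of minimal tori were related to elliptic solitons by Bohle and Taimanov \cite{BT}. What we need from this circle of ideas is proved below.

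Let $k(n)$ be the largest of the integers $k$ in Theorem \ref{thm:chambers}, and set $d_n = \lfloor k(n)/2 \rfloor$. Since $T_{2j}$ and $T_{2j+1}$ have opposite parity, there are exactly $d_n + 1$ chambers. Note that $d_n \ge 1$ if and only if $n = 3$ or $n \ge 5$.

\begin{thm}\label{thm:Z}
The maximum of $d(A)$ on $C_n$ is $d_n$. If $d_n \ge 1$, then $Z_n$ is connected.
\end{thm}

The connectedness of $Z_n$ depends on configurations of higher corank, although these have codimension at least six in $C_n$.

\begin{cor}\label{cor:walls}
The set $\{ A \in C_n \ | \ d(A) = 1 \}$ has exactly $d_n$ connected components. They are distinguished by the signature.
\end{cor}

\subsection{Outline of paper}

Section \ref{sec:spinor} translates Willmore projective planes into linear algebra. In section \ref{sec:trans} we prove Theorem \ref{thm:local} and show that branch points can be avoided along paths. Calogero--Moser coordinates are introduced in section \ref{sec:CM} and used in section \ref{sec:chambers} to prove Theorem \ref{thm:chambers}. Theorem \ref{thm:Z}, Corollary \ref{cor:walls} and Theorem \ref{thm:main} are deduced in section \ref{sec:components}.

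\begin{remark}\label{rem:conv}
Two standard facts are used repeatedly. A closed semialgebraic subset of codimension at least two does not disconnect a connected manifold. A complex analytic subset of codimension $c$ in a complex manifold meets the fixed locus of an antiholomorphic involution in real codimension at least $c$.
\end{remark}

\section{The spinor form}\label{sec:spinor}

In this section we recall the spinor description of minimal surfaces with planar ends, following \cite{Br2, KS}.

\subsection{}
For $u, w \in \C^2$ put $[u,w] = u_1 w_2 - u_2 w_1$. A \textit{spinor} is a rational function on $\C^2$ that is homogeneous of degree $-1$. If $s$ and $t$ are spinors and $\vartheta = [du,u]$, then $st\vartheta$ is a meromorphic one-form on $\PP^1$. For $w \neq 0$, let $e_w$ be the spinor $u \mapsto 1/[u,w]$.

Let $A \subset \PP^1$ be finite, and let $V(A)$ be the space of spinors that have at most simple poles on $A$ and no other poles. It has a basis consisting of one $e_w$ for each point of $A$. Define a skew form $\Omega$ on $V(A)$ by $\Omega(e_w, e_{w'}) = 1/[w,w']$ whenever $w$ and $w'$ represent different points. Let $K(A)$ be its radical. Then $\dim K(A) \equiv |A| \bmod 2$.

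These constructions are $SL(2,\C)$-equivariant, so we may usually assume that $\infty \notin A$ and put $u = (z,1)$. Then $V(A)$ has the basis $e_a = 1/(z-a)$, $a \in A$, and $\Omega(e_a,e_b) = 1/(a-b)$. We say that $s$ is \textit{flat} at $a$ if
$$
s = \frac{\lambda}{z-a} + O(z-a)
$$
for some $\lambda \in \C$, possibly zero. Since $\Omega(e_a,s)$ is the constant term of $s$ at $a$, the space $K(A)$ consists of those $s \in V(A)$ that are flat at every point of $A$. Comparing Laurent coefficients gives the following criterion.

\begin{lem}\label{lem:flat}
Suppose that $s$ has a simple pole at $a$, and that $t$ has at most a simple pole there. Then $s^2\vartheta$ and $st\vartheta$ have no residue at $a$ if and only if $s$ and $t$ are both flat at $a$.
\end{lem}

\subsection{}
Let $j(u) = (-\bar{u}_2, \bar{u}_1)$. It induces the antipodal map $\alpha(z) = -1/\bar{z}$, and $\RP = \PP^1/\alpha$. We regard $A \in C_n$ as an $\alpha$-stable set of $2n$ points in $\PP^1$. In this way $C_n$ is the fixed locus of an antiholomorphic involution on the space of all $2n$-element subsets of $\PP^1$.

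Define $(Js)(u) = -\overline{s(ju)}$. Then $J$ is antilinear, $J^2 = -1$ and $Je_w = e_{jw}$. For $A \in C_n$ it makes $V(A)$ into a quaternionic vector space of dimension $n$, and $\Omega(Js,Jt) = \overline{\Omega(s,t)}$. Hence
$$
h_A(s,t) = \Omega(s,Jt)
$$
is a Hermitian form with radical $K(A)$, and $h_A(Js,Jt) = \overline{h_A(s,t)}$. Such a form is the same thing as a quaternionic Hermitian form. As a complex Hermitian form, $h_A$ has corank $2d(A)$ and signature $2\sigma(A)$.

\subsection{}
Let
$$
I_n = \{ (A,s) \ | \ A \in C_n, \ 0 \neq s \in K(A) \}.
$$
We call $(A,s) \in I_n$ \textit{unbranched} if $s$ and $Js$ have no common zero on $\PP^1$. By flatness, one of them then has a pole at each point of $A$. Being unbranched is an open condition, because it says that the numerators of $s$ and $Js$ over the common denominator of $V(A)$ are coprime. Put
$$
\Phi(s,t) = \big( s^2 - t^2, \ i(s^2 + t^2), \ 2st \big)\, \vartheta, \qquad F_{A,s} = \im \int \Phi(s,Js),
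$$
and identify $S^3$ with $\R^3 \cup \{\infty\}$.

\begin{prop}\label{prop:weier}
\begin{enumerate}
\item If $(A,s) \in I_n$ is unbranched, then $F_{A,s}$ defines a point of $\mathsf{Will}_n$. A path of unbranched pairs, with a continuous choice of the constant of integration, defines a path in $\mathsf{Will}_n$.
\item Every point of $\mathsf{Will}_n$ can be joined within $\mathsf{Will}_n$ to $F_{A,s}$ or to $-F_{A,s}$, for some unbranched $(A,s) \in I_n$.
\end{enumerate}
\end{prop}

\begin{proof}
We use Bryant's theorem \cite{Br1} in the following form. A conformal immersion $\PP^1 \to S^3$ that is not a round sphere is Willmore if and only if, after a rotation of $S^3$, it equals $\im \int \Phi$ for a meromorphic $\C^3$-valued one-form $\Phi$ with $\Phi \cdot \Phi = 0$, no zeros, and only double poles without residue. Its energy is then $4\pi$ times the number of poles. We also use the identity
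\begin{equation}\label{eq:alphaPhi}
\overline{\alpha^* \Phi(s,t)} = -\Phi(-Jt, Js),
\end{equation}
which follows from $j^*\vartheta = \bar\vartheta$ and $s \circ j = -\overline{Js}$.

(1) The form $\Phi(s,Js)$ is null and has no zeros. By Lemma \ref{lem:flat}, it has a double pole without residue at each point of $A$. By (\ref{eq:alphaPhi}), its imaginary part is $\alpha$-invariant. So $F \circ \alpha - F$ is constant, where $F = F_{A,s}$, and the constant is zero because $\alpha^2 = 1$.

Near $a \in A$ write $F = \im(\nu/\zeta) + R$, where $\zeta = z - a$, the vector $\nu \neq 0$ is null, and $R$ is harmonic. Then
$$
\frac{F}{|F|^2} = \frac{\im(\nu\bar\zeta) + |\zeta|^2 R}{\frac12 |\nu|^2 + 2\im(\nu \bar\zeta) \cdot R + |\zeta|^2 |R|^2}.
$$
This is an immersion near $\zeta = 0$, and it depends continuously on $a$, $\nu$ and $R$ in the $C^\infty$ topology. Bryant's theorem now gives (1).

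(2) All conformal structures on $\RP$ are equivalent, and the diffeomorphism group of $\RP$ is connected \cite{EE}. The group $SO(4)$ is also connected. So we may assume that the lift of the immersion to $\PP^1$ is $\im \int \Phi$ as in Bryant's theorem. (The lift is not round, since $\RP$ does not cover a sphere.) Its set of poles $A$ is the preimage of $\infty$, and hence lies in $C_n$.

The spinor representation \cite{KS} gives $s, t \in V(A)$, without common zeros and unique up to a common sign, such that $\Phi = \Phi(s,t)$. By Lemma \ref{lem:flat} they lie in $K(A)$. Invariance under $\alpha$ and (\ref{eq:alphaPhi}) give $t = \pm Js$. If $t = -Js$, then $\Phi = -\Phi(is, J(is))$.
\end{proof}

\section{Transversality}\label{sec:trans}

In this section we prove Theorem \ref{thm:local}. Until section \ref{sec:reallocal}, $A$ is any finite subset of $\C$.

\subsection{}
For a space $S$ of rational functions, let $\Wr$ be the linear map on $\wedge^2 S$ given by $\Wr(s \wedge t) = st' - s't$. If $\mathbf{s} = (s_1, \dots, s_m)^T$ is a basis of $S$, then an element of $\wedge^2 S$ is a skew matrix $B$, and $\Wr(B) = \mathbf{s}^T B \mathbf{s}'$. A relation among Wronskians gives an integral operator of Darboux type that preserves flatness.

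\begin{lem}\label{lem:key}
Suppose that $B \neq 0$ and $\mathbf{s}^T B \mathbf{s}' = 0$. Let $\psi \neq 0$ be a rational function and $\mathbf{g}$ a primitive of $\psi \mathbf{s}$.
\begin{enumerate}
\item If $\psi, s_1, \dots, s_m$ are flat at $a$, then so is $\mathbf{g}^T B \mathbf{s}$.
\item Let $z_*$ lie outside a certain finite set, which depends only on $\mathbf{s}$ and $B$. If $\psi$ is regular at $z_*$ and $\mathbf{g}(z_*) = 0$, then $\mathbf{g}^T B \mathbf{s}$ is non-zero and vanishes at $z_*$ to order at least $\ord_{z_*} \psi + 4$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Take $a = 0$. Write $\mathbf{s} = \lambda/z + \mu z + O(z^2)$ and $\psi = \lambda_0/z + \mu_0 z + O(z^2)$. Then
$$
\mathbf{g} = -\lambda_0 \lambda / z + \mathbf{g}_0 + (\lambda_0 \mu + \mu_0 \lambda) z + O(z^2)
$$
for a constant vector $\mathbf{g}_0$. The residue of $\mathbf{s}^T B \mathbf{s}'$ is $2\lambda^T B \mu$, so $\lambda^T B \mu = 0$. Hence $\lambda^T B \mathbf{s} = O(z^2)$ and $\mu^T B \mathbf{s} = O(z)$. It follows that $\mathbf{g}^T B \mathbf{s} = \mathbf{g}_0^T B \mathbf{s} + O(z)$, which is flat.

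(2) The function $\mathbf{s}(w)^T B \mathbf{s}(z)$ is non-zero and antisymmetric. It therefore equals $(z-w)^e \kappa(w,z)$, with $e$ odd and $\kappa(z,z) \not\equiv 0$. The hypothesis says that $e \neq 1$. If $\mathbf{s}$ is regular at $z_*$ and $\kappa(z_*,z_*) \neq 0$, then
$$
\mathbf{g}^T B \mathbf{s} = \int_{z_*}^z \psi(w) (z-w)^e \kappa(w,z)\, dw
$$
has order exactly $\ord_{z_*}\psi + e + 1$ at $z_*$.
\end{proof}

\subsection{}
We let the points of $A$ move, and identify the spaces $V(A)$ with each other by means of the bases $(e_a)$. Near a given configuration, $\Omega$ splits as the orthogonal sum of a non-degenerate form and a skew form $\Omega^{\mathrm{red}}$ on the fixed space $K = K(A)$. At the given configuration, the differential of $\Omega^{\mathrm{red}}$ is the restriction to $K$ of the differential of $\Omega$.

Let $s, t \in K$ have the expansions $\lambda_a/(z-a) + \mu_a (z-a) + \cdots$ and $\tilde\lambda_a/(z-a) + \tilde\mu_a(z-a) + \cdots$ at $a \in A$. Then $\mu_a = -\sum_{b \neq a} \lambda_b/(a-b)^2$, and similarly for $\tilde\mu_a$. The function $\Wr(s \wedge t)$ has at most simple poles, it vanishes at infinity, and
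\begin{equation}\label{eq:deriv}
\frac{\partial \Omega}{\partial a}(s,t) = \lambda_a \tilde\mu_a - \mu_a \tilde\lambda_a = \tfrac12 \Res_a \Wr(s \wedge t).
\end{equation}

\begin{prop}\label{prop:subm}
The map $\Omega^{\mathrm{red}}$ is a submersion to $\wedge^2 K^*$ at the given configuration. In particular, the configurations with $\dim K(A) = D$ form a submanifold of codimension $\binom{D}{2}$.
\end{prop}

\begin{proof}
By (\ref{eq:deriv}), we must show that $\Wr$ is injective on $\wedge^2 K$. Suppose that $B \neq 0$ lies in its kernel, and let $\mathbf{s}$ be a basis of $K$. Choose $z_* \notin A$ as in Lemma \ref{lem:key} (2), and let $\psi \neq 0$ be an element of $K$ of maximal order at $z_*$. The vector $\psi\mathbf{s}$ has no residues and is $O(z^{-2})$ at infinity. So its primitive $\mathbf{g}$ vanishing at $z_*$ is rational, and is regular on $\PP^1 \smallsetminus A$. By Lemma \ref{lem:key}, $\mathbf{g}^T B \mathbf{s}$ is a non-zero element of $K$ whose order at $z_*$ is greater than that of $\psi$. This is a contradiction.
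\end{proof}

A \textit{base point} of $K(A)$ is a point outside $A$ at which every element of $K(A)$ vanishes. If $z_0$ is a base point, then $K(A)$ is the subspace of $K(A \cup \{z_0\})$ consisting of the elements with no pole at $z_0$. By parity,
\begin{equation}\label{eq:base}
\dim K(A \cup \{z_0\}) = \dim K(A) + 1.
\end{equation}

\begin{lem}\label{lem:twobase}
The $N$-element sets $A$ such that $K(A)$ has dimension two and at least two base points form a constructible set of dimension at most $N - 3$.
\end{lem}

\begin{proof}
Let $z_0 \neq z_1$ be base points of $K = K(A)$, which we may assume to be finite. Put $K_i = K(A \cup \{z_i\})$ and $S = K_0 + K_1$. By (\ref{eq:base}), $\dim K_i = 3$ and $\dim S = 4$. All nearby triples $(A,z_0,z_1)$ of the same kind satisfy the equations $\Omega^{\mathrm{red}} = 0$ for $A \cup \{z_0\}$ and for $A \cup \{z_1\}$. It suffices to show that the differentials of these equations span a space of dimension five. By (\ref{eq:deriv}), this holds if $\Wr$ is injective on the five-dimensional subspace $\wedge^2 K_0 + \wedge^2 K_1$ of $\wedge^2 S$.

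Suppose that $B \neq 0$ lies in this subspace and that $\Wr(B) = 0$. Write $B = s_0 \wedge \varphi_0 + s_1 \wedge \varphi_1 + B'$, with $s_i \in K$, $\varphi_i \in K_i \smallsetminus K$ and $B' \in \wedge^2 K$. The Wronskian of two independent functions is non-zero, so $B$ is not decomposable. Hence $s_0, s_1$ is a basis of $K$, and after changing $\varphi_0$ we have $B' = 0$.

Take $\mathbf{s} = (s_0, \varphi_0, s_1, \varphi_1)^T$ and $0 \neq \psi \in K$. Then $\psi \mathbf{s}$ is regular at $z_0$ and $z_1$ and has no residues. For a primitive $\mathbf{g}$ we have
$$
\mathbf{g}^T B \mathbf{s} = \sum_{i = 0,1} \Big( \varphi_i \int \psi s_i - s_i \int \psi \varphi_i \Big).
$$
Choose $\int \psi s_i$ to vanish at $z_i$. Then this function is regular at $z_0$ and $z_1$, so it lies in $K$ by Lemma \ref{lem:key} (1). For any other choice of $\mathbf{g}$, it therefore lies in $S$. By Lemma \ref{lem:key} (2), at a general point some non-zero element of $S$ vanishes to order at least four. This is impossible, because the Wronskian determinant of a basis of $S$ is not identically zero.
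\end{proof}

\subsection{The proof of Theorem \ref{thm:local}}\label{sec:reallocal}
Near $A_0$, choose a $J$-stable subbundle of the bundle $A \mapsto V(A)$ that is complementary to $K(A_0)$ at $A_0$. Let $M(A)$ be the restriction of $h_A$ to its orthogonal complement, written in a quaternionic frame. The differential of $M$ at $A_0$ does not depend on these choices.

The space $\mc{H}_d$ is the real form of $\wedge^2 K(A_0)^*$ defined by $J$, and the tangent space of $C_n$ is a real form of the tangent space of the complex configuration space. The complexification of the differential of $M$ is thus the differential of $\Omega^{\mathrm{red}}$. It is surjective by Proposition \ref{prop:subm}. \qed

\begin{prop}\label{prop:In}
The space $I_n$ is empty or a manifold of dimension $2n+3$. The branched pairs form a closed semialgebraic subset of dimension at most $2n+1$.
\end{prop}

\begin{proof}
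The set $\{ (M,x) \in \mc{H}_d \times (\mathbb{H}^d \smallsetminus 0) \ | \ Mx = 0 \}$ is a vector bundle over $\mathbb{H}^d \smallsetminus 0$ with fiber $\mc{H}_{d-1}$. Its dimension is $\dim \mc{H}_d + 3$. So the first claim follows from Theorem \ref{thm:local}.

Let $z_0$ be a common zero of $s$ and $Js$. Then so is $\alpha(z_0)$. If $z_0 \in A$, then removing these two points from $A$ gives a point of $I_{n-1}$, and this operation is finite-to-one. Such pairs therefore have dimension at most $2n+1$. Now let $z_0 \notin A$, and put $d = d(A)$.

If $d = 1$, then $s$ and $Js$ span $K(A)$, which thus has two base points. By Lemma \ref{lem:twobase} and Remark \ref{rem:conv}, these pairs have dimension at most $(2n-3) + 4$.

Suppose that $d = 2$ and that $K(A)$ has no base point. For given $A$ and $z_0$, the spinor $s$ lies in a proper quaternionic subspace of $K(A)$. These pairs have dimension at most $(2n-6) + 2 + 4$. If $d = 2$ and there is a base point, then (\ref{eq:base}) and Proposition \ref{prop:subm} confine $A$ to a set of dimension at most $2n + 1 - \binom52$. These pairs have dimension at most $(2n-9) + 8$.

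Finally, the pairs with a given $d \ge 3$ have dimension $2n - d(2d-1) + 4d \le 2n-3$.
\end{proof}

\section{Calogero--Moser coordinates}\label{sec:CM}

\subsection{Calogero--Moser data}
A \textit{datum} is a tuple $(V,q,X,Y,v)$. Here $q$ is a non-degenerate symmetric bilinear form on a finite-dimensional complex vector space $V$, the operator $X$ is invertible and self-adjoint, the operator $Y$ is skew-adjoint, $v \in V$, and
\begin{equation}\label{eq:CM}
XY - YX + X = v\, q(v, \cdot\,).
\end{equation}
A \textit{real structure} on a datum is an antilinear map $J : V \to V$ such that
\begin{equation}\label{eq:real}
J^2 = -1, \quad q(Js,Jt) = -\overline{q(s,t)}, \quad JX = -X^{-1}J, \quad JY = -YJ, \quad Jv = X^{-1}v.
\end{equation}

A finite set $A \subset \C^\times$ defines a datum on $V(A)$ by
$$
q(e_a,e_b) = \delta_{ab}/a, \qquad Xe_a = a e_a, \qquad q(s,Yt) = \Omega(s,t), \qquad v = \sum_{a \in A} a e_a.
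$$
If $A$ is $\alpha$-stable, then the map $J$ of section \ref{sec:spinor} is given by $Je_a = \bar{a}^{-1} e_{\alpha(a)}$, and it satisfies (\ref{eq:real}).

\begin{lem}\label{lem:Xdiag}
A datum in which $X$ has simple spectrum $A$ is isomorphic to the datum defined by $A$. If it has a real structure, then $A$ is $\alpha$-stable and the isomorphism respects $J$.
\end{lem}

\begin{proof}
The eigenlines of $X$ are orthogonal. Decompose $v = \sum a e_a$ accordingly. The diagonal entries of (\ref{eq:CM}) show that $e_a \neq 0$, that $q(e_a,e_a) = 1/a$ and that $q(v,e_a) = 1$. The other entries give $(a-b)\, q(e_a,Ye_b) = 1$. A real structure maps the eigenline of $a$ to that of $\alpha(a)$, and $Jv = X^{-1}v$ gives $J(ae_a) = e_{\alpha(a)}$.
\end{proof}

\subsection{Diagonalizing $Y$}
From now on $\dim V = 2n$. The characteristic polynomial $\chi(x)$ of $Y$ is even. We call $\chi$, and also the datum, \textit{non-resonant} if no two roots of $\chi$ differ by $1$. Let $\mc{M}_n$ be the variety of pairs $(\chi,\gamma)$ of complex polynomials such that $\chi$ is even, monic of degree $2n$ and non-resonant, and $\gamma$ is odd, of degree less than $2n$ and coprime to $\chi$. It is a Zariski open subset of $\C^{2n}$.

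\begin{lem}\label{lem:Ydiag}
Isomorphism classes of non-resonant data are parameterized by $\mc{M}_n$. The datum attached to $(\chi,\gamma)$ has $V = \C[x]/(\chi)$, $Y = x$, $v = 1$ and
\begin{equation}\label{eq:q}
q(f,g) = \sum_{\chi(y) = 0} \Res_{x = y} \frac{f(-x) g(x) \gamma(x)}{\chi(x)},
\end{equation}
and $X$ is the unique solution of (\ref{eq:CM}).
\end{lem}

\begin{proof}
In any datum, the orthogonal complement of $\C[Y]v$ is $Y$-stable. If it contained an eigenvector $s$ of $Y$ with eigenvalue $y$, then by (\ref{eq:CM}) the vector $Xs$ would be an eigenvector with eigenvalue $y+1$. So $v$ is cyclic for $Y$ in a non-resonant datum. The form $q$ is then determined by the functional $g \mapsto q(v,g(Y)v)$, and so it has the shape (\ref{eq:q}) for a unique $\gamma$ of degree less than $2n$. The form (\ref{eq:q}) is symmetric exactly when $\gamma$ is odd, and non-degenerate exactly when $\gamma$ is coprime to $\chi$.

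Conversely, let $(\chi,\gamma) \in \mc{M}_n$. By non-resonance, (\ref{eq:CM}) has a unique solution $X$. Its adjoint is also a solution, so $X$ is self-adjoint. Suppose that $Xs = 0$. Pairing (\ref{eq:CM}) with $s$ on both sides gives $q(v,s) = 0$, and then $XYs = 0$. Thus $\ker X$ is $Y$-stable and orthogonal to $v$. Hence it is zero.
\end{proof}

We say that a configuration $A \subset \C^\times$ is \textit{generic} if its polynomial $\chi$ is square-free and non-resonant. Generic configurations of $2n$ points exist. Indeed, take $n$ pairs $\{a,b\}$ at widely separated scales. The off-diagonal entries of $Y$ are $a/(a-b)$, so $Y$ is close to a block triangular matrix. The diagonal blocks have eigenvalues $\pm y$ with $y^2 = -ab/(a-b)^2$, and these can be given general values. Two things follow. The generic configurations are dense in $C_n$, and the discriminant of $X$ does not vanish identically on $\mc{M}_n$.

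\subsection{}
Suppose that $\chi$ is square-free and non-resonant. Decompose $v = \sum v_y$ into eigenvectors of $Y$, and put $c_y = \gamma(y)/\chi'(y)$. Then $c_y = c_{-y} = q(v_{-y},v_y)$, all other pairings of the $v_y$ vanish, and (\ref{eq:CM}) reads
\begin{equation}\label{eq:cauchy}
X v_y = c_y \sum_{\chi(w) = 0} \frac{v_w}{1 + y - w}.
\end{equation}

\begin{lem}\label{lem:reality}
Such a datum has a real structure if and only if $\chi$ is real and, for every root $y$,
\begin{equation}\label{eq:norm}
c_y\, \overline{c_{\bar{y}}} = \frac{\chi(y+1)\chi(y-1)}{\chi'(y)^2} = -\prod_{w \neq y} \Big( 1 - \frac{1}{(y-w)^2} \Big).
\end{equation}
In this case no root is purely imaginary, and the Hermitian form $h(s,t) = q(s,YJt)$ has signature $2\sigma$, where
\begin{equation}\label{eq:sign}
\sigma = \sum_{y > 0} (-1)^{\# \{ \text{roots of $\chi$ in } (y,\, y+1) \}} .
\end{equation}
\end{lem}

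\begin{proof}
Put $\rho_y = \chi(y+1)/\chi'(y)$. Evaluating
$$
\frac{\chi(x)}{\chi(x-1)} = 1 + \sum_y \frac{\rho_y}{x - y - 1}
$$
at the roots of $\chi$ shows that $X^{-1}v = \sum_y (\rho_y/c_y)\, v_y$. The last two conditions in (\ref{eq:real}) therefore say that $\chi$ is real and that
$$
J v_y = (\rho_{-\bar{y}}/c_{\bar{y}})\, v_{-\bar{y}}.
$$
Given this, each of the first two conditions is equivalent to $c_y \overline{c_{\bar y}} = -\rho_y \rho_{-y}$ for all $y$. This is (\ref{eq:norm}), since $\rho_{-y} = -\chi(y-1)/\chi'(y)$.

The third condition follows from the other four. Indeed, $X^{-1}$ and $-JXJ^{-1}$ both solve the equation $YS - SY + S = X^{-1}v\, q(X^{-1}v, \cdot\,)$ for $S$, and by non-resonance the solution is unique.

If $y = -\bar{y}$, then $J$ would preserve a complex line, which contradicts $J^2 = -1$. Next, $h(v_y,v_w) = 0$ unless $w = \bar{y}$, so the non-real roots contribute nothing to the signature. For real $y$ we have $h(v_y,v_y) = y\chi(y-1)/\chi'(y)$, and $\chi(y-1)$ has the same sign as $\chi(y+1)$ by (\ref{eq:norm}). Hence for $y > 0$ both $v_y$ and $v_{-y}$ contribute the sign of $\chi(y+1)/\chi'(y)$. This gives (\ref{eq:sign}).
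\end{proof}

\subsection{The real locus}
Let $\mc{P}_n$ be the set of real, even, monic, non-resonant polynomials $\chi$ of degree $2n$ that have no root on the imaginary axis and satisfy
\begin{equation}\label{eq:parity}
\chi(y+1)\chi(y-1) > 0 \quad \text{for every real root $y$.}
\end{equation}
This is an open subset of $\R^n$. Condition (\ref{eq:parity}) says that $(y-1,y+1)$ contains an even number of roots.

The polynomial $\nu = \chi(x+1)\chi(x-1)$ is even, and it is a unit modulo $\chi$. Thus $(\chi,\gamma) \mapsto (\bar\chi, \ \bar\nu/\bar\gamma \bmod \bar\chi)$ is an antiholomorphic involution of $\mc{M}_n$. The set
$$
\mc{R}_n = \{ (\chi,\gamma) \in \mc{M}_n \ | \ \chi \in \mc{P}_n, \ \gamma\bar\gamma \equiv \nu \bmod \chi \}
$$
is open in its fixed locus. For square-free $\chi$, the congruence is (\ref{eq:norm}).

\begin{lem}\label{lem:fibers}
The projection $\mc{R}_n \to \mc{P}_n$ is open and surjective, with connected fibers. Every datum in $\mc{R}_n$ has a real structure.
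\end{lem}

\begin{proof}
If we vary $\gamma$ by $\beta\gamma$, with $\beta$ real and even, then to first order $\gamma\bar\gamma$ varies by $2\beta\nu$. This is an arbitrary real even class modulo $\chi$, so the projection is a submersion.

Let $\chi_+$ be the factor of $\chi$ whose roots have positive real part, and put $R = \R[x]/(\chi_+)$. Odd classes modulo $\chi$ correspond bijectively to elements of $R \otimes \C$. By (\ref{eq:parity}), the unit $\nu$ has a square root in $R$, so the fiber over $\chi$ is non-empty. It is a torsor for the group $\{ u \in R \otimes \C \ | \ u\bar{u} = 1 \}$. By Hilbert's Theorem 90, this group is the image of the connected group $(R \otimes \C)^\times$ under $u \mapsto u/\bar{u}$.

Finally, define $J(f(Y)v) = \bar{f}(-Y)X^{-1}v$. By Lemma \ref{lem:reality}, the identities (\ref{eq:real}) hold on the dense subset of $\mc{R}_n$ where $\chi$ is square-free. By continuity they hold everywhere.
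\end{proof}

In particular, the spectrum of $X$, counted with multiplicity, is $\alpha$-stable at every point of $\mc{R}_n$. Next we show that collisions of its points do not disconnect $\mc{R}_n$.

\begin{lem}\label{lem:collide}
The subset of $\mc{R}_n$ where $X$ has a multiple eigenvalue has codimension at least two.
\end{lem}

\begin{proof}
Fix a point of $\mc{R}_n$. Choose one eigenvalue of $X$ from each antipodal pair, and let $\mc{U}$ be a union of small discs around the chosen eigenvalues. For nearby $m \in \mc{M}_n$ we have an orthogonal decomposition $V = V_1 \oplus V_2$, according to whether the eigenvalues of $X$ lie in $\mc{U}$ or in $\alpha(\mc{U})$. Let $\Delta_i(m)$ be the discriminant of $X_i = X|_{V_i}$. These are holomorphic functions, neither is identically zero, and on $\mc{R}_n$ they have the same zeros. By Remark \ref{rem:conv}, it suffices to show that the hypersurfaces $\Delta_1 = 0$ and $\Delta_2 = 0$ have no common component.

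The diagonal blocks $(V_i, q, X_i, Y_{ii}, v_i)$ of a datum are again data. Conversely, two data whose operators $X_1$ and $X_2$ have disjoint spectra are the diagonal blocks of a unique datum. This is because the remaining equation
$$
X_1 Y_{12} - Y_{12} X_2 = v_1\, q(v_2, \cdot\,)
$$
has a unique solution $Y_{12}$, and $Y_{21}$ is minus its adjoint. Let $m * m'$ be the datum glued from the first block of $m$ and the second block of $m'$. As $m'$ tends to $m$, so does $m * m'$; in particular it is non-resonant for $m'$ close to $m$. Moreover,
$$
\Delta_1(m * m') = \Delta_1(m), \qquad \Delta_2(m * m') = \Delta_2(m').
$$

If there were a common component, we could choose a point $m$ on it near which $\Delta_1 = 0$ implies $\Delta_2 = 0$. Then $\Delta_2(m') = \Delta_2(m * m') = 0$ for all $m'$ close to $m$, a contradiction.
\end{proof}

Let $\mc{P}$ be a connected component of $\mc{P}_n$, and let $\mc{R}$ be its preimage in $\mc{R}_n$. By Lemmas \ref{lem:fibers} and \ref{lem:collide}, the subset $\mc{R}^\circ \subset \mc{R}$ where $X$ has simple spectrum is dense and connected. By Lemma \ref{lem:Xdiag}, taking the spectrum of $X$ defines a continuous map $\mc{R}^\circ \to C_n$. Its image misses $Z_n$, because $Y$ is invertible. The image therefore lies in a single chamber, which we denote by $U(\mc{P})$.

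\begin{prop}\label{prop:cover}
Every chamber of $C_n$ has the form $U(\mc{P})$. The signature on $U(\mc{P})$ is given by (\ref{eq:sign}), for any square-free $\chi \in \mc{P}$.
\end{prop}

\begin{proof}
Every chamber contains a generic configuration, and its datum lies in $\mc{R}_n$ by Lemma \ref{lem:reality}. The form $h$ is non-degenerate on all of $\mc{R}$, so its signature is constant there.
\end{proof}

\section{Counting chambers}\label{sec:chambers}

We now prove Theorem \ref{thm:chambers} by induction on $n$. We let $C_0$ be a point, which is a chamber of signature zero.

\subsection{Adding a close pair of points}

\begin{lem}\label{lem:pair}
Let $U$ be a chamber of $C_{n-2}$. There is a chamber $U^+$ of $C_n$, of the same signature, with the following property. If $A_0 \in U$ and $p \in \RP \smallsetminus A_0$, then every $A \in C_n$ that is sufficiently close to the cycle $A_0 + 2p$ lies in $U^+$.
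\end{lem}

\begin{proof}
Let $u$ and $u'$ be nearby unit vectors in $\C^2$ representing the two points of $A$ close to $p$, and put $\epsilon = |[u,u']|$. Represent the other points by unit vectors as well. The only unbounded entries in the matrix of $h_A$ are those pairing $e_u$ with $e_{ju'}$ and $e_{ju}$ with $e_{u'}$, and they have modulus $1/\epsilon$. For small $\epsilon$, the block spanned by these four vectors is therefore non-degenerate of signature zero, and its inverse is $O(\epsilon)$. Hence the form on its orthogonal complement tends to $h_{A_0}$. So $A \notin Z_n$ and $\sigma(A) = \sigma(A_0)$.

The cycle $A_0 + 2p$ has arbitrarily small neighborhoods whose intersection with $C_n$ is connected. It thus determines a chamber, which is a locally constant function of $(A_0,p)$. The space of these pairs is connected.
\end{proof}

\begin{lem}\label{lem:nonreal}
If a component $\mc{P}$ of $\mc{P}_n$ contains a polynomial with a non-real root, then $U(\mc{P}) = U^+$ for some chamber $U$ of $C_{n-2}$.
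\end{lem}

\begin{proof}
After a perturbation, the polynomial is square-free, and exactly one root $y = \xi + i\eta$ in the first quadrant has maximal imaginary part. By non-resonance, $2\xi \neq 1$. Let $\chi_0$ be the factor obtained by removing the roots $\pm y$ and $\pm\bar{y}$. The removed factor is positive on $\R$, so $\chi_0 \in \mc{P}_{n-2}$. After a further perturbation, there is a point of $\mc{R}_{n-2}$ over $\chi_0$ whose operator $X_0$ has simple spectrum $A_0$. Then $A_0$ lies in a chamber $U$.

Let $\eta \to \infty$, keeping $\xi$ and $\chi_0$ fixed. The polynomial stays in $\mc{P}$. At the roots of $\chi_0$, the right-hand side of (\ref{eq:norm}) tends to its value for $\chi_0$. At $y$ it tends to $(2\xi)^{-2} - 1 \neq 0$. We can therefore choose solutions of (\ref{eq:norm}) that converge to the given solution at the roots of $\chi_0$, and to non-zero limits $c$ and $c'$ at $y$ and $\bar{y}$. We are free to multiply $c$ and $c'$ by a common number of modulus one.

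By (\ref{eq:cauchy}), the matrix of $X$ converges to the direct sum of $X_0$ and the two invertible blocks
$$
\begin{pmatrix} c & c'/(1 \mp 2\xi) \\ c/(1 \pm 2\xi) & c' \end{pmatrix},
$$
which belong to the roots $y, -\bar{y}$ and to the roots $-y, \bar{y}$. These blocks have the same characteristic polynomial. Since the limiting spectrum is $\alpha$-stable, it defines a cycle $A_0 + 2p$ on $\RP$. By rotating $c$ and $c'$ we can arrange that $p \notin A_0$. As $\mc{R}^\circ$ is dense in $\mc{R}$, the chamber $U(\mc{P})$ contains configurations arbitrarily close to $A_0 + 2p$. Now apply Lemma \ref{lem:pair}.
\end{proof}

\subsection{Polynomials with real roots}
Suppose that $\chi \in \mc{P}_n$ has $2n$ distinct real roots $y_1 < \dots < y_{2n}$. The set $\{ j \ | \ |y_j - y_i| < 1 \}$ is an interval of integers $N_i = [l_i, r_i]$, and it has an even number of elements by (\ref{eq:parity}). We call $y_i$ and $y_{i+1}$ \textit{twins} if $i \neq n$ and $N_i = N_{i+1}$.

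If there are twins, then by symmetry there are positive twins $y_i$ and $y_{i+1}$. Slide $y_i$ up to $y_{i+1}$, and $-y_i$ down to $-y_{i+1}$. No difference of roots passes through $1$ on the way. This includes the difference $2y_i$, because $N_i = N_{i+1}$ implies that $2y_i$, $y_i + y_{i+1}$ and $2y_{i+1}$ lie on the same side of $1$. We arrive at a polynomial in $\mc{P}_n$ with a double root. Since $\mc{P}_n$ is open, Lemma \ref{lem:nonreal} applies to the component of $\chi$. The remaining case is the following.

\begin{lem}\label{lem:stair}
Let $n \ge 1$. Polynomials in $\mc{P}_n$ with $2n$ distinct real roots and no twins exist if and only if $n = T_k$ for some $k$. They all lie in one component of $\mc{P}_n$, and for them the sum (\ref{eq:sign}) equals $\sigma_k$.
\end{lem}

\begin{proof}
Take such a polynomial. Put $r_0 = 0$ and $P = \{ j \ | \ 1 \le j < 2n, \ l_j = l_{j+1} \}$. Since $j \le r_i$ is equivalent to $l_j \le i$, the set $P$ is the complement of $\{ r_0, \dots, r_{2n} \}$ in $\{0, \dots, 2n\}$. For $j \in P$, let $f(j)$ be the index $i$ such that $r_i < j < r_{i+1}$. Then $f(j) < j$.

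Let $Q = (P \smallsetminus \{n\}) \cup \{0\}$. For $i \in Q$, the difference $r_{i+1} - r_i$ is even and non-zero, because the intervals have even size and there are no twins. Hence $Q \subset f(P)$. Comparing cardinalities, we see that $n \in P$ and that $f : P \to Q$ is a bijection. Thus $r_{i+1} - r_i = 2$ for $i \in Q$, and $r_{i+1} - r_i \le 1$ for $i \notin Q$.

Write $P = \{ p_1 < \dots < p_k \}$ and $p_0 = 0$. Since $f(j) < j$, we must have $f(p_m) = p_{m-1}$ and $p_k = n$. By the symmetry of the roots, $r_i = r_{i+1}$ holds only if $2n - i \in P$, and hence only if $i \ge n$. It follows that $r_i = i + m$ for $p_{m-1} < i \le p_m$, and that $p_{m+1} = r_{p_m} + 1 = p_m + m + 1$ for $m < k$. So $n = T_k$, and
\begin{equation}\label{eq:stair}
r_i = i + m \quad \text{for } T_{m-1} < i \le T_m, \quad 1 \le m \le k.
\end{equation}
By symmetry, (\ref{eq:stair}) determines on which side of $1$ each difference $y_j - y_i$ lies. These linear inequalities define a convex set of root tuples, so all the polynomials in question lie in one component.

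Conversely, let $n = T_k$. For small $\delta > 0$, take as negative roots the numbers
$$
y_{m,a} = -\big(k - m + \tfrac12\big) + \delta \big( 2a - m - \tfrac12 \big), \qquad 1 \le a \le m \le k.
$$
We have $y_{m+1,b} - y_{m,a} = 1 + \delta(2b - 2a - 1)$ and $-y_{k,b} - y_{k,a} = 1 - \delta(2a + 2b - 2k - 1)$. So the polynomial is non-resonant. Moreover, for $y = y_{m,a}$ there are $(m-a) + a = m$ roots in $(y,y+1)$ and $(a-1) + (m-a) = m-1$ roots in $(y-1,y)$. Hence (\ref{eq:parity}) and (\ref{eq:stair}) hold, and there are no twins. The root $-y_{m,a}$ contributes $(-1)^{m-1}$ to (\ref{eq:sign}), so the sum is $\sigma_k$.
\end{proof}

\subsection{The proof of Theorem \ref{thm:chambers}}
Let $n \ge 1$. By Proposition \ref{prop:cover} and Lemmas \ref{lem:nonreal} and \ref{lem:stair}, the chambers of $C_n$ are the chambers $U^+$, for $U$ a chamber of $C_{n-2}$, together with one chamber of signature $\sigma_k$ if $n = T_k$. (For $n = 1$ only the latter occurs.) By induction and Lemma \ref{lem:pair}, this list has one entry of signature $\sigma_k$ for each $k$ with $T_k \le n$ and $T_k \equiv n \bmod 2$. The entries are distinct, because the numbers $\sigma_k$ are distinct. \qed

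\section{Counting components}\label{sec:components}

\subsection{A point where all chambers meet}
The next construction uses the osculating spaces of a self-dual curve. It extends to higher rank the correspondence between contact curves in $\PP^3$ and null curves that was used by Bryant in \cite{Br2}.

\begin{prop}\label{prop:deep}
Let $d \ge 1$, and let $0 \le b_1 \le \dots \le b_{2d}$ be integers, exactly $d$ of which are odd. Put $n = 2d^2 + \sum b_i$. Then there is $A \in C_n$ with $d(A) \ge d$. If $b_1 \ge 1$, then there is also $A' \in C_{n+1}$ with $d(A') \ge d$.
\end{prop}

\begin{proof}
Put $D = 2d$ and $m_i = i - \frac12 + b_i$, so that $\sum m_i = n$. Let $E$ be the vector space with basis $\varepsilon_m$, for $m \in \{ \pm m_1, \dots, \pm m_D \}$. Let $G(x) = \prod_i (x^2 - m_i^2)$. Define a symplectic form on $E$ by $\omega(\varepsilon_m, \varepsilon_{-m}) = 1/G'(m)$, all other pairings being zero. Let $c(z) = \sum_m z^m \varepsilon_m$ and $\theta = z\, d/dz$. By Lagrange interpolation,
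\begin{equation}\label{eq:osc}
\omega(\theta^i c, \theta^l c) = (-1)^l \sum_m \frac{m^{i+l}}{G'(m)} =
\begin{cases} 0 & \text{if } i + l \le 2D-2, \\ \pm 1 & \text{if } i + l = 2D - 1. \end{cases}
\end{equation}
So the span $L(z)$ of $c, \theta c, \dots, \theta^{D-1}c$ is Lagrangian. It defines a morphism $L$ from $\PP^1$ to the Lagrangian Grassmannian of $E$. The spaces $L(0)$ and $L(\infty)$ are spanned by the $\varepsilon_m$ with $m < 0$ and with $m > 0$ respectively.

The antilinear map given by $J_E \varepsilon_m = (-1)^{m + 1/2} \varepsilon_{-m}$ satisfies $J_E^2 = -1$ and takes $\omega$ to $\bar\omega$. It maps $c(z)$ to a multiple of $c(\alpha(z))$, so $J_E L(z) = L(\alpha(z))$. The real number $\omega(\varepsilon_{m_i}, J_E \varepsilon_{m_i})$ has sign $(-1)^{b_i}$. Rescale $\varepsilon_{m_i}$ to a vector $f_i$ with $\omega(f_i, J_E f_i) = \pm 1$, and match each index $i$ of positive sign with an index $i'$ of negative sign. The vectors $f_i + f_{i'}$ and $J_E(f_i + f_{i'})$ span a $J_E$-stable Lagrangian subspace. The $J_E$-stable Lagrangians thus form a non-empty real locus in the Lagrangian Grassmannian, and so they are Zariski dense.

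Choose a general $J_E$-stable Lagrangian $\Lambda$. By Kleiman's theorem \cite{Kl}, the curve $L$ is transverse to the divisor of Lagrangians that meet $\Lambda$, and it avoids this divisor at $0$ and $\infty$. The intersection $A$ is $\alpha$-stable. It is the zero set of the determinant of $c, \dots, \theta^{D-1}c$ in $E/\Lambda$. This determinant is a Laurent polynomial with simple zeros and extreme exponents $\pm n$. Hence $A \in C_n$.

For $\xi \in E/\Lambda$, let $x_\xi(z) = \sum_{i < D} x_{\xi,i}\, \theta^i c$ be the lift of $\xi$ to $L(z)$. This is a rational map $\PP^1 \to E$ with at most simple poles, all of them in $A$. Its derivative takes values in $\Lambda$, which $\omega$ pairs perfectly with $E/\Lambda$. The function $s_\xi = z^{-1/2} x_{\xi,D-1}$ is rational, and (\ref{eq:osc}) gives
\begin{equation}\label{eq:exact}
\omega(\eta, dx_\xi) = \omega(x_\eta, dx_\xi) = \pm s_\xi s_\eta \, dz \qquad (\xi, \eta \in E/\Lambda).
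\end{equation}
It follows that $s_\xi \in V(A)$, and that the forms $s_\xi s_\eta\, dz$ have no residues. At each point of $A$ some $x_\xi$ has a pole, and hence so does some $s_\xi$. By Lemma \ref{lem:flat}, all the $s_\xi$ lie in $K(A)$. If $s_\xi = 0$, then $x_\xi$ is constant by (\ref{eq:exact}). It is then orthogonal to every $c(z)$, so it is zero. Therefore $\dim K(A) \ge 2d$.

Near $z = 0$, the space $L(z)$ is the graph over $L(0)$ of a matrix whose entries are multiples of $z^{m_i + m_l}$. If $b_1 \ge 1$, these exponents are at least $3$. Then (\ref{eq:exact}) shows that every spinor $s_\xi$ vanishes at $0$, and likewise at $\infty$. So $s_\xi \in K(A')$ for $A' = A \cup \{0,\infty\}$.
\end{proof}

\subsection{The proof of Theorem \ref{thm:Z}}
By Theorem \ref{thm:local}, a configuration of corank $d$ lies in the closure of chambers with $d+1$ different signatures. So $d \le d_n$ by Theorem \ref{thm:chambers}. This proves the theorem if $d_n = 0$.

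Assume that $d = d_n \ge 1$. Put $k = k(n)$ and $e = n - T_k$, which is even and non-negative. If $k = 2d$, then $T_k = 2d^2 + d$, and we apply Proposition \ref{prop:deep} to the sequence $(0^d, 1^{d-1}, 1+e)$. If $k = 2d+1$, then $T_k = 2d^2 + 3d + 1$, and we apply its second part to $(1^d, 2^{d-1}, 2+e)$. Here the exponents denote repetition. In both cases we obtain $A_* \in C_n$ of corank $d_n$. As there are only $d_n + 1$ chambers, $A_*$ lies in the closure of all of them.

The signatures of the chambers are thus $d_n + 1$ consecutive integers of the parity of $n$. Let $\tau$ be one of the $d_n$ integers lying between two consecutive signatures. Let $C^{>\tau}$ be the union of the closures of the chambers of signature greater than $\tau$, and define $C^{<\tau}$ in the same way. These are closed semialgebraic sets that cover $C_n$. Each is connected, because every chamber has $A_*$ in its closure.

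The fundamental group of $C_n$ is the braid group of $\RP$. By Van Buskirk's presentation \cite{VB}, its abelianization is $(\Z/2)^2$ for $n \ge 2$. Hence $H_1(C_n;\Q) = 0$. The Mayer--Vietoris sequence, for a triangulation in which both sets are subcomplexes, now shows that
$$
Z^\tau = C^{>\tau} \cap C^{<\tau}
$$
is connected. Each $Z^\tau$ is contained in $Z_n$, and by Theorem \ref{thm:local} every point of $Z_n$ lies in some $Z^\tau$. All the sets $Z^\tau$ contain $A_*$. Therefore $Z_n$ is connected. \qed

\subsection{}
We turn to Corollary \ref{cor:walls}, and may assume that $d_n \ge 1$. Let $C'_n = \{ A \in C_n \ | \ d(A) \le 1 \}$. Its complement has codimension at least six, so $H_1(C'_n;\Q) = 0$. By Theorem \ref{thm:local} at $A_*$, any two chambers with consecutive signatures have a common boundary point of corank one. Hence $C^{>\tau} \cap C'_n$ and $C^{<\tau} \cap C'_n$ are connected. As before, their intersection is connected. This intersection is $\{ A \ | \ d(A) = 1, \ \sigma(A) = \tau \}$, and these $d_n$ sets form a partition of the corank one locus into non-empty open subsets. \qed

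\subsection{The proof of Theorem \ref{thm:main}}
If $n \in \{1,2,4\}$, then $d_n = 0$. So $I_n$ is empty, and hence $\mathsf{Will}_n$ is empty by Proposition \ref{prop:weier} (2).

Let $n = 3$ or $n \ge 5$. By Theorem \ref{thm:Z}, the set $Z_n$ is non-empty and connected. The map $I_n/\R_{>0} \to Z_n$ is proper and surjective, and its fibers are spheres of dimension at least three. Thus $I_n$ is connected. By Proposition \ref{prop:In}, the unbranched pairs form a non-empty connected manifold. Proposition \ref{prop:weier} now shows that, for any one unbranched pair $(A,s)$, every point of $\mathsf{Will}_n$ can be joined to $F_{A,s}$ or to its mirror image $-F_{A,s}$.

These two immersions are not regularly homotopic. Indeed, the number of half twists in the image of a neighborhood of a one-sided simple closed curve is $\pm 1$ modulo $4$. It is invariant under regular homotopy and changes sign under reflection \cite{Pi}. The same holds in $S^3$, since a generic regular homotopy of the curve misses $\infty$.

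So $\mathsf{Will}_n$ has exactly two path components, and they lie in different regular homotopy classes. The last assertion of the theorem follows, because the energy is continuous and takes values in $4\pi\Z$ along any path of Willmore immersions. \qed

\end{document}
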